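\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Homogeneity of commutative inverse semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable inverse semigroup is homogeneous if its automorphisms induce all the isomorphisms between its finitely generated inverse subsemigroups. We give a short proof of Quinn-Gregson's classification of the periodic commutative homogeneous inverse semigroups. It is based on direct powers of a group with zero, and does not use the classification of homogeneous semilattices. The same method classifies the non-periodic ones. There it settles an amalgamation problem which had been left open, and produces a family missing from the earlier list.
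\end{abstract}

\maketitle

\section{Introduction}

A countable structure is called \emph{homogeneous} when each isomorphism between two of its finitely generated (f.g.) substructures is the restriction of an automorphism. The notion goes back to Fra\"iss\'e (see \cite[Chapter 7]{Hodges}), and the homogeneous members are known for graphs \cite{LW}, posets \cite{Schmerl}, semilattices \cite{DKT} and abelian groups \cite{CF}. Quinn-Gregson \cite{QG} began the study of homogeneous inverse semigroups (HIS), with inversion as a basic operation, and gave a classification of the commutative ones. It is complete in the periodic case \cite[Theorem 5.9]{QG}, while one entry of the non-periodic list \cite[Theorem 5.12]{QG} depends on an open amalgamation problem. We refer throughout to the arXiv version of June 2017.

The proof in \cite{QG} rests on a structure theory for homogeneous Clifford semigroups, on the classification of homogeneous semilattices, and on Imaoka's amalgams \cite{Imaoka}. To determine the f.g.\ inverse subsemigroups of a HIS, it lifts elements along chains, diamonds and antichains, and then inducts on the number of generators. Our aim is a short proof that needs none of this. A f.g.\ commutative inverse semigroup embeds in a finite power $(H^0)^m$ of an abelian group with a zero adjoined, so only these powers have to be found inside the HIS. We find them by permuting $m$ independent copies of $H$ in one maximal subgroup (Lemma \ref{powers}). The same powers provide the amalgams. Apart from textbook facts, we quote only Fra\"iss\'e's Theorem and the list of homogeneous abelian groups.

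With two further propositions the method covers non-periodic semigroups. The classes left open in \cite{QG} always have amalgamation, so every entry of the list there exists. However, the claim that this list is exhaustive is false as stated (Example \ref{missing}), and we prove it with one family added.

The periodic theorem, the splitting of the maximal subgroups into three factors, and the semigroups $\C[T]$ are due to Quinn-Gregson. From \cite{QG} we also take the idea that kernels and images are governed by the orders of elements, and the device of swapping two independent elements, used in \cite[Lemma 5.3]{QG} to exclude semilinear orders. Morphisms into a group with zero are the characters of Schwarz \cite{Schwarz} and of Warne and Williams \cite{WW}, and their separation and extension properties are classical. Amalgamation for varieties of commutative inverse semigroups is known from \cite{Howie68, Imaoka, Hall}; deducing it from an extension property, as we do, is a standard technique.

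Section 2 fixes notation, and Section 3 constructs homogeneous examples. Section 4 analyses the connecting morphisms of an arbitrary commutative HIS, and Section 5 contains the two classification theorems. We work only with countable structures, and write maps on the right.

\section{Basics of commutative inverse semigroups}

Let $S$ be a commutative inverse semigroup. Its idempotents form a semilattice $E(S)$, in which $f\leq e$ means $ef=f$. Put $x^+=xx^{-1}$ and $S_e=\{x\in S:x^+=e\}$. The sets $S_e$ are the maximal subgroups, and $S$ is a strong semilattice of these abelian groups \cite[Theorem 4.2.1]{Howie}. Its \emph{connecting morphisms} are the maps
\[ S_e\to S_f,\quad x\mapsto xf \qquad (f\leq e), \]
which we call \emph{proper} when $f<e$. They determine the product, since $xy=(xg)(yg)$ for $g=x^+y^+$. A morphism from $S$ is injective as soon as it is injective on $E(S)$ and on each $S_e$. If $S$ is f.g., then $E(S)$ is finite and each $S_e$ is f.g.

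An idempotent $f$ \emph{kills} $x$ if $xf=f$. In that case $f\leq x^+$, and every idempotent below $f$ also kills $x$. We say that $f\leq e$ is \emph{faithful} on a subgroup of $S_e$ if it kills no non-identity element of that subgroup. We write $o(x)\in\mathbb{N}\cup\{\infty\}$ for the order of $x$ in its maximal subgroup, and $o(X)=\{o(x):x\in X\}$.

For a group $T$, let $T^0$ be $T$ with a zero adjoined. Let $A$ be a f.g.\ commutative inverse semigroup, with a morphism $\tau_e:A_e\to T$ for each $e\in E(A)$. Define $\tau:A\to (T^0)^{E(A)}$ by giving $x\tau$ the coordinates
\begin{equation}\label{char}
(x\tau)_e=\begin{cases}(xe)\tau_e&\text{if } e\leq x^+,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Since $e\leq (xy)^+$ exactly when $e\leq x^+$ and $e\leq y^+$, the map $\tau$ is a morphism. It is injective on idempotents, and is an embedding if every $\tau_e$ is.

\begin{definition}
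Let $P$ be a commutative inverse semigroup and $I,K$ abelian groups. Then $[I;P;K]$ is the strong semilattice of the groups $I\times P_e\times K$, for $e\in E(P)$, whose proper connecting morphisms are $(i,y,k)\mapsto(i,yf,1)$.
\end{definition}

In the spined product notation of \cite{QG}, this is $(Y\times I)\bowtie P\bowtie[Y;K]$ with $Y=E(P)$. In particular $[I;Y;1]=Y\times I$ and $[1;Y;K]=[Y;K]$. The following criterion is read off from the connecting morphisms.

\begin{lemma}\label{criterion}
Let $\tau:A\to P$ be a morphism of commutative inverse semigroups which is injective on $E(A)$. A map $(\iota,\tau,\kappa):A\to[I;P;K]$ is a morphism if and only if $\iota$ is a morphism, $\kappa$ is a morphism on each $A_e$, and $(xf)\kappa=1$ whenever $f<x^+$.
\end{lemma}

\section{Properties of homogeneity}

The \emph{age} of an inverse semigroup is the class of f.g.\ inverse semigroups that embed in it. A \emph{Fra\"iss\'e class} is a non-empty class of f.g.\ inverse semigroups which has countably many isomorphism types, is closed under isomorphisms and f.g.\ inverse subsemigroups, and has the following two properties. Any two members embed in a third (\emph{joint embedding}). If they share a member $A$ as an inverse subsemigroup, then the embeddings can be chosen to agree on $A$ (\emph{amalgamation}).

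\begin{theorem}[Fra\"iss\'e; see {\cite[Section 7.1]{Hodges}}]\label{Fraisse}
Each Fra\"iss\'e class is the age of a HIS, called its limit. Two HIS with the same age are isomorphic.
\end{theorem}

The limit of the finite semilattices is the \emph{universal semilattice} $U$.

\begin{theorem}[{\cite[Theorem 2]{CF}}]\label{groups}
An abelian group is homogeneous if and only if either it is divisible, or it is periodic and each primary component is a direct sum of copies of one cyclic or Pr\"ufer group.
\end{theorem}

We note two consequences for a homogeneous abelian group $G$. First, every morphism from a subgroup of $G$ into $G$ extends to $G$. Indeed, divisible groups are injective, and a direct sum of copies of $\mathbb{Z}_{p^n}$ is an injective $\mathbb{Z}_{p^n}$-module. Second, $G\cong G\times G$ if and only if its torsion-free rank and the ranks of its primary components are all $0$ or $\aleph_0$. This holds if and only if $G$ contains every finite power of each of its f.g.\ subgroups. Such groups are called \emph{component-wise non co-Hopfian} in \cite{QG}.

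\begin{lemma}\label{extend}
Let $T$ be a direct factor of a homogeneous abelian group $G$. Let $B$ be a f.g.\ commutative inverse semigroup whose maximal subgroups embed in $G$, and $A$ an inverse subsemigroup of $B$. Then every morphism $\chi:A\to(T^0)^m$ extends to $B$.
\end{lemma}

\begin{proof}
We may assume that $m=1$ and that $\chi$ is not the zero map. The idempotents of $A$ with non-zero image are closed under products, so there is a least one, $e$. For $x\in A$ we have $x\chi=(xe)\chi$ if $e\leq x^+$, and $x\chi=0$ otherwise. By the first consequence above, followed by projection onto $T$, the restriction $A_e\to T$ extends to a morphism $\tau_e:B_e\to T$. Formula \eqref{char} for this $e$ then defines an extension of $\chi$ to $B$.
\end{proof}

Let $T\cong T\times T$ be a homogeneous abelian group. Denote by $\K[T]$ the class of f.g.\ commutative inverse semigroups whose maximal subgroups embed in $T$.

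\begin{proposition}\label{CT}
The members of $\K[T]$ are the f.g.\ inverse semigroups that embed in some $(T^0)^m$. They form a Fra\"iss\'e class.
\end{proposition}

\begin{proof}
Each member embeds in some $(T^0)^m$ by \eqref{char}. Conversely, the maximal subgroups of $(T^0)^m$ are powers of $T$, and so embed in $T$. As the semigroups $(T^0)^m$ are countable and each embeds in the next, only amalgamation needs proof.

Let $B,B'\in\K[T]$ share $A$, and take embeddings $\tau:B\to(T^0)^m$ and $\tau':B'\to(T^0)^{m'}$. By Lemma \ref{extend}, $\tau|_A$ extends to a morphism $\sigma$ on $B'$, and $\tau'|_A$ extends to a morphism $\sigma'$ on $B$. Then $(\tau,\sigma')$ and $(\sigma,\tau')$ embed $B$ and $B'$ in $(T^0)^{m+m'}$ and agree on $A$. Their images generate the required member of $\K[T]$.
\end{proof}

The limit of $\K[T]$ is written $\C[T]$. Its idempotents form a homogeneous semilattice containing every finite one, that is, a copy of $U$.

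By a \emph{Hall subgroup} of an abelian group we mean the product of some, possibly none, of its primary components.

\begin{definition}
A decomposition $G=I\times T\times K$ of a homogeneous abelian group is \emph{admissible} if each of
\[ N=TK\quad\text{and}\quad J=IT \]
is either $G$ or a Hall subgroup of $G$.
\end{definition}

For periodic $G$ this says that $I,T,K$ have pairwise coprime orders. For non-periodic $G$ it says that either $T=G$, or $T$ is a Hall subgroup and one of $I,K$ is trivial. In every case the three factors are homogeneous, by Theorem \ref{groups}. Membership of $N$, $J$ or $T$ depends only on the order of an element, so $o(I)\cap o(N)=o(K)\cap o(J)=\{1\}$.

Fix an admissible decomposition for the rest of the section. If $o(P)\subseteq o(T)$, then an element $x=(i,y,k)$ of $[I;P;K]$ has the same order as $itk\in G$, where $t\in T$ and $o(t)=o(y)$. Hence
\begin{equation}\label{orders}
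i=1\iff o(x)\in o(N),\qquad k=1\iff o(x)\in o(J).
\end{equation}
This makes the outer coordinates of an embedding unique up to automorphism.

\begin{lemma}\label{align}
Let $(\iota,\tau,\kappa):A\to[I;P;K]$ and $(\iota',\tau',\kappa'):A\to[I;P';K]$ be embeddings, where $A$ is f.g.\ and $o(P),o(P')\subseteq o(T)$. Then there is an automorphism $\lambda$ of $[I;P;K]$ with $(\iota,\tau,\kappa)\lambda=(\iota',\tau,\kappa')$.
\end{lemma}

\begin{proof}
By \eqref{orders}, $\kappa$ and $\kappa'$ have the same kernel on each $A_e$. As $K$ is homogeneous, it has an automorphism $\beta_e$ with $\kappa\beta_e=\kappa'$ on $A_e$. Likewise $I$ has an automorphism $\alpha$ with $\iota\alpha=\iota'$ on $A_z$, where $z$ is the least idempotent of $A$. This equality holds on all of $A$, because $x\iota=(xz)\iota$ and $x\iota'=(xz)\iota'$.

Let $\lambda$ send $(i,y,k)$ to $(i\alpha,y,k\beta_e)$ if $y^+=e\tau$ with $e\in E(A)$, and to $(i\alpha,y,k)$ otherwise. It is an automorphism, since the proper connecting morphisms are trivial on $K$.
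\end{proof}

\begin{proposition}\label{spined}
Suppose that $G$ is periodic or $T=1$. If $P$ is a commutative HIS with $o(P)\subseteq o(T)$, then $M=[I;P;K]$ is a HIS.
\end{proposition}

\begin{proof}
Identify $y\in P$ with $(1,y,1)$, and let $\tau:M\to P$ be the middle coordinate. If $T=1$ then $x\tau=x^+$. If $G$ is periodic then $x\tau=x^r$ for an $r$ depending only on $o(x)$. So if $A\subseteq M$ is a f.g.\ inverse subsemigroup and $\phi:A\to M$ is an embedding, then $A\tau\subseteq A$ and $\tau\phi=\phi\tau$ on $A$.

Extend $\phi|_{A\tau}$ to an automorphism $\mu$ of $P$, and let $\mu$ act on $M$ through the middle coordinate. The embeddings $\mu|_A$ and $\phi$ have the same middle coordinate. By Lemma \ref{align}, some automorphism $\mu\lambda$ of $M$ extends $\phi$.
\end{proof}

\section{The connecting morphisms}

In this section $S$ is a commutative HIS with more than one idempotent. Its automorphism group is transitive on the elements of any given order, and on the pairs of idempotents $e>f$. Such a pair exists, so $E(S)$ has no maximal or minimal element. The groups $S_e$ are copies of one group $G$, which is homogeneous because an isomorphism between subgroups of $S_e$ fixes $e$. Put
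\[ N_e=\{x\in S_e: \text{some idempotent kills } x\},\qquad J_e=\{xe:x^+>e\},\qquad T_e=N_e\cap J_e. \]
The unions of the $N_e$ and of the $J_e$ are invariant under automorphisms. Hence membership of either union depends only on the order of an element.

\begin{lemma}\label{lift}
Let $e>f$ be idempotents.
\begin{enumerate}
\item $N_e$ is a subgroup, and each of its f.g.\ subgroups has a copy in $S_e$ which is killed by $f$.
\item $J_f=S_ef$. In particular, $J_f$ is a subgroup.
\item Each f.g.\ subgroup of $T_f$ has a copy in $N_e$ on which $f$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Finitely many elements of $N_e$ are all killed by a single $g<e$, which also kills the subgroup they generate. Apply an automorphism sending $(e,g)$ to $(e,f)$.

(ii) Let $y\in S_{e'}f$ with $e'>f$. Both $\langle y\rangle\cup\{e'\}$ and $\langle y\rangle\cup\{e\}$ are the cyclic group $\langle y\rangle$ with an identity adjoined. So some automorphism fixes $y$ and sends $e'$ to $e$, whence $y\in S_ef$.

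(iii) Let $y\in T_f$, and write $y=xf$ with $x\in S_e$. Every such $x$ lies in $N_e$, since an idempotent killing $y$ kills $x$. We claim that $x$ can be chosen with $o(x)=o(y)$. This is automatic if $o(y)=\infty$, so let $o(y)=n$ be finite. Then $f$ kills $x^n$, and by (i) it kills some $u\in S_e$ with $o(u)=o(x)$. Now $\langle u^n\rangle\cup\{f\}$ and $\langle x^n\rangle\cup\{f\}$ are isomorphic cyclic groups with zero, so some automorphism fixes $f$ and sends $u^n$ to $x^n$. It sends $u$ to an element $w\in S_e$ with $wf=f$ and $w^n=x^n$. Then $xw^{-1}$ is a preimage of $y$ of order $n$, proving the claim.

Write the given subgroup as a direct product of cyclic groups, and lift each generator in this way. The lifts generate the required copy.
\end{proof}

\begin{lemma}\label{decomp}
There is an admissible decomposition $G=I\times T\times K$ such that every isomorphism $S_e\to G$ maps $N_e$ onto $TK$ and $J_e$ onto $IT$.
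\end{lemma}

\begin{proof}
The images $N$ of $N_e$ and $J$ of $J_e$ are determined by the orders of their elements, and so do not depend on $e$ or on the isomorphism. If one of them has an element of infinite order, then it has all such elements, and these generate $G$. We show that if one of them has an element of prime order $p$, then it contains the $p$-component. Let $x\in S$ have order $p^r>1$, and put $v=x^{p^{r-1}}$.

Suppose that $p\in o(N)$. Then some $f$ kills $v$, so $o(xf)<p^r$. By induction on $r$, some idempotent kills $xf$, and hence kills $x$. Thus $p^r\in o(N)$.

Suppose that $p\in o(J)$. Then some element $a$ of order $p$ is not killed by some $f<a^+$. This is trivial if $p\notin o(N)$, and follows from Lemma \ref{lift}(iii) otherwise. By transitivity the same is true of $v$. For such an $f<v^+$, the element $xf\in J_f$ has order $p^r$, and so $p^r\in o(J)$.

Hence each of $N,J$ is $G$ or a Hall subgroup. Now let $x$ have prime or infinite order $q$, and take $f<x^+$. Either $o(xf)=q$, or $f$ kills a power of $x$ of order $q$. So $q\in o(J)\cup o(N)$, and it follows that $G=NJ$. Finally, $T=N\cap J$ is a direct factor of $G$, being a Hall subgroup if $G$ is periodic and divisible otherwise. Let $I$ and $K$ be complements of $T$ in $J$ and $N$ respectively.
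\end{proof}

We keep this decomposition, and come to the main step.

\begin{lemma}\label{powers}
Suppose that $T\neq 1$. Then:
\begin{enumerate}
\item $T\cong T\times T$;
\item for each f.g.\ subgroup $L$ of $N_e$, the idempotents $f<e$ that kill $L$ form an upward directed set;
\item $(H^0)^m$ embeds in $S$, for every f.g.\ subgroup $H$ of $T$ and every $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\neq 1$ be a f.g.\ subgroup of $T$, and fix $g<e$. By Lemma \ref{lift}(iii), $N_e$ contains a copy $H_1$ of $H$ on which $g$ is faithful. If $N_e$ contains a copy of $H^{m-1}$, then by Lemma \ref{lift}(i) it contains one, say $H_2\times\dots\times H_m$, which is killed by $g$. This meets $H_1$ trivially, so $N_e$ contains $H_1\times\dots\times H_m$. By induction, such a product exists for every $m$. Its elements have orders in $o(T)$, so $H^m$ embeds in $T$. This proves (i).

Fix such a product with $m\geq 2$. Extend an automorphism of it which exchanges $H_1$ with $H_i$, and fixes the other factors, to an automorphism of $S$. The image $g_i<e$ of $g$ has the property that
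\begin{equation}\label{diag}
g_i \text{ is faithful on } H_i \text{ and kills } H_j \text{ for all } j\neq i.
\end{equation}
In particular $g_1$ and $g_2$ are incomparable. By transitivity, every idempotent lies above an incomparable pair.

For (ii), let $a,b<e$ kill $L$. We may assume that they are incomparable. Choose an incomparable pair $a',b'$ below $a$; these also kill $L$. There is an isomorphism
\[ L\cup\{a',b',a'b'\}\to L\cup\{a,b,ab\} \]
which fixes $L$ pointwise and sends $(a',b')$ to $(a,b)$. An automorphism extending it sends $a$ to an idempotent which is strictly below $e$, kills $L$, and lies above both $a$ and $b$.

For (iii), use (ii) to choose $f_i<e$ which kills $H_i$ and lies above every $g_j$ with $j\neq i$. Then $H_i\cup\{f_i\}$ is a copy of $H^0$, and as $S$ is commutative we have a morphism
\[ \prod_{i=1}^m\,(H_i\cup\{f_i\})\to S,\qquad (x_1,\dots,x_m)\mapsto x_1\cdots x_m. \]
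For $j\neq i$ we have $x_jg_i=g_i$, by \eqref{diag} and the choice of $f_j$. Therefore $x_1\cdots x_mg_i=x_ig_i$, and this element determines $x_i$. Indeed, multiplication by $g_i$ maps $H_i$ injectively into $S_{g_i}$, whereas $f_ig_i\notin S_{g_i}$, since otherwise $g_i\leq f_i$ would kill $H_i$. So the morphism is an embedding.
\end{proof}

\section{The classification}

\subsection{The periodic case}

We retain the notation of Section 4 in the next lemma.

\begin{lemma}\label{split}
If $G$ is periodic or $T=1$, then $P=\bigcup_e T_e$ is a HIS and $S\cong[I;P;K]$.
\end{lemma}

\begin{proof}
Here each of $I,T,K$ is $G$ or a Hall subgroup. So $S_e=I_e\times T_e\times K_e$, where the factors are defined by the orders of their elements and are respected by the connecting morphisms. Thus $P$ is an inverse subsemigroup. It is invariant under automorphisms, and is therefore a HIS.

For $f<e$, the connecting morphism $S_e\to S_f$ has image $I_fT_f$ and kernel inside $T_eK_e$. It is therefore trivial on $K_e$, and maps $I_e$ bijectively onto $I_f$. Fix an idempotent $d$, put $I=I_d$, and identify $x\in I_e$ with the unique $i\in I_d$ such that $ie=xd$. Then $xf$ is identified with $i$ as well. Identify each $K_e$ with $K$ in any way. The connecting morphisms of $S$ now become those of $[I;P;K]$.
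\end{proof}

\begin{theorem}[Quinn-Gregson {\cite[Theorem 5.9]{QG}}]\label{periodic}
Up to isomorphism, the periodic commutative HIS are precisely the semigroups
\begin{enumerate}
\item $[I;Y;K]=(Y\times I)\bowtie[Y;K]$,
\item $[I;\C[T];K]=(U\times I)\bowtie\C[T]\bowtie[U;K]$,
\end{enumerate}
where $Y$ is a homogeneous semilattice, and $I,T,K$ are periodic homogeneous abelian groups of pairwise coprime orders with $T\cong T\times T$.
\end{theorem}

\begin{proof}
By Theorem \ref{groups}, the decompositions $I\times 1\times K$ and $I\times T\times K$ are admissible. So the listed semigroups are HIS, by Propositions \ref{CT} and \ref{spined}.

Let $S$ be a periodic commutative HIS. If $S$ is a group, then it is of type (i) with $Y$ trivial. Otherwise $S\cong[I;P;K]$ as in Lemma \ref{split}. If $T=1$ then $P$ is a homogeneous semilattice, and $S$ is again of type (i).

Let $T\neq 1$, so that $T\cong T\times T$ by Lemma \ref{powers}. The age of $P$ is contained in $\K[T]$. Conversely, by Proposition \ref{CT} each member of $\K[T]$ embeds in $(H^0)^m$ for some $m$ and some f.g.\ subgroup $H$ of $T$. By Lemma \ref{powers}, $S$ contains a copy of $(H^0)^m$, and this copy lies in $P$ because its elements have orders in $o(T)$. Hence $P$ has age $\K[T]$, and $P\cong\C[T]$ by Theorem \ref{Fraisse}.
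\end{proof}

\subsection{The non-periodic case}

For non-periodic $G$ and $T\neq 1$, the factors $I$ and $K$ need not be determined by the orders of their elements. We therefore describe the age of $S$ directly.

Let $G=I\times T\times K$ be admissible, with $T\cong T\times T$. Let $\K[I,T,K]$ consist of the f.g.\ commutative inverse semigroups whose maximal subgroups embed in $G$, and in which, for all elements $x$ and idempotents $f$,
\begin{enumerate}[label=(\alph*)]
\item if $f$ kills $x$ then $o(x)\in o(N)$;
\item if $f<x^+$ then $o(xf)\in o(J)$.
\end{enumerate}

\begin{proposition}\label{CITK}
The members of $\K[I,T,K]$ are the f.g.\ inverse semigroups that embed in some $W_m=[I;(T^0)^m;K]$. They form a Fra\"iss\'e class.
\end{proposition}

\begin{proof}
The maximal subgroups of $W_m$ embed in $G$, and $W_m$ satisfies (a) and (b) by \eqref{orders}. Conversely, let $A\in\K[I,T,K]$ have least idempotent $z$, and choose embeddings $(\iota_e,\tau_e,\kappa_e):A_e\to I\times T\times K$. Define $\tau$ by \eqref{char}, and put $x\iota=(xz)\iota_z$ and $x\kappa=x\kappa_{x^+}$. By (b) and Lemma \ref{criterion}, $(\iota,\tau,\kappa)$ is a morphism into some $W_m$. It is injective on idempotents.

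Suppose that it sends $x\in A_e$ to an idempotent. Then $x\tau_e=1$ and $x\kappa_e=1$, so $\langle x\rangle$ embeds in $I$. By (a), $z$ is faithful on $\langle x\rangle$, and so $o(xz)=o(x)\in o(I)$. But $(xz)\iota_z=1$ gives $o(xz)\in o(N)$. Hence $x=e$, and we have an embedding.

As before, only amalgamation remains. Let members $B$ and $B'$ share $A$, and take embeddings $(\iota,\tau,\kappa):B\to W_m$ and $(\iota',\tau',\kappa'):B'\to W_{m'}$. By Lemma \ref{align} we may assume that $\iota=\iota'$ and $\kappa=\kappa'$ on $A$. By Lemma \ref{extend}, extend $\tau|_A$ to $\sigma$ on $B'$, and $\tau'|_A$ to $\sigma'$ on $B$. Then Lemma \ref{criterion} shows that
\[ (\iota,(\tau,\sigma'),\kappa)\quad\text{and}\quad(\iota',(\sigma,\tau'),\kappa') \]
are embeddings of $B$ and $B'$ in $W_{m+m'}$, and they agree on $A$.
\end{proof}

We write $\C[I,T,K]$ for the limit. Note that $\C[1,T,1]=\C[T]$.

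\begin{proposition}\label{age}
Let $S$ and $G=I\times T\times K$ be as in Section 4. If $T\neq 1$ then $S\cong\C[I,T,K]$.
\end{proposition}

\begin{proof}
We have $T\cong T\times T$ by Lemma \ref{powers}, and the age of $S$ is contained in $\K[I,T,K]$ by Lemma \ref{decomp}. By Theorem \ref{Fraisse} and Proposition \ref{CITK}, it suffices to embed $[I_0;(H^0)^m;K_0]$ in $S$, for f.g.\ subgroups $I_0,H,K_0$ of $I,T,K$ respectively.

By Lemma \ref{powers}(iii), $S$ contains a copy $P$ of $(H^0)^m$, with identity $e$ say. Regard $I_0$ as a subgroup of $S_e$. For each $g\in E(P)$, Lemma \ref{powers}(ii) with $L=\{g\}$ gives an idempotent $f<g$ lying above all the idempotents of $P$ that are strictly below $g$. By Lemma \ref{lift}(i), there is an embedding $k\mapsto k_g$ of $K_0$ in $S_g$ whose image is killed by $f$. Consider the map
\[ [I_0;P;K_0]\to S,\qquad (i,y,k)\mapsto iyk_{y^+}. \]
It is a morphism on each maximal subgroup, and by the choice of the $k_g$ it commutes with the connecting morphisms. So it is a morphism, and it is injective on idempotents.

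Suppose that $iyk_g=g$, where $g=y^+$. Both $y$ and $k_g$ lie in $N_g$, so some idempotent kills $ig$, and hence kills $i$. As $o(I)\cap o(N)=\{1\}$, we get $i=e$. Then $k_g=y^{-1}$ has order in $o(K)\cap o(T)=\{1\}$, so $y=k_g=g$. Thus the map is an embedding.
\end{proof}

\begin{theorem}\label{nonperiodic}
Up to isomorphism, the non-periodic commutative HIS are precisely the following, where $G$ is a non-periodic divisible abelian group and $Y$ is a homogeneous semilattice:
\begin{enumerate}
\item $Y\times G$;
\item $[Y;G]$;
\item $\C[G]$, where $G\cong G\times G$;
\item $\C[1,T,D]$;
\item $\C[D,T,1]$.
\end{enumerate}
In \textup{(iv)} and \textup{(v)}, $G=T\times D$, where $T$ is a non-trivial Hall subgroup with $T\cong T\times T$.
\end{theorem}

\begin{proof}
These are HIS by Propositions \ref{spined} and \ref{CITK}, and each contains an element of infinite order. Let $S$ be a non-periodic commutative HIS. If $S$ is a group, then it is of type (i) by Theorem \ref{groups}. Otherwise take the decomposition $G=I\times T\times K$ of Lemma \ref{decomp}. By admissibility, either $T=G$, or $T$ is a Hall subgroup and one of $I,K$ is trivial. If $T=1$, then Lemma \ref{split} gives (i) or (ii). If $T\neq 1$, then Proposition \ref{age} gives (iii), (iv) or (v).
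\end{proof}

\begin{remark}
Types (i)--(iv) make up the list in \cite[Theorem 5.12]{QG}. To see this for (iv), write $D=K\times\mathbb{Q}^n$ with $K$ periodic. In $\K[1,T,D]$, condition (a) is vacuous. Condition (b) says that elements of infinite order, and non-trivial $p$-elements for primes $p\in o(K)$, are maximal in the natural order. So this is the class $\K^*[T;K;n]$ of \cite{QG}. By Proposition \ref{CITK} it is a Fra\"iss\'e class for all $K$ and $n$, which answers \cite[Open Problem 4]{QG}.
\end{remark}

\begin{example}\label{missing}
Type (v) cannot be omitted. Let $T$ be the direct sum of $\aleph_0$ copies of the Pr\"ufer $p$-group, and let $S=\C[\mathbb{Q},T,1]$. Then $S$ contains $(\mathbb{Z}_p)^0$, so it is not of type (i). It contains the direct product of $\mathbb{Z}$ with a two-element semilattice, so it is not of type (ii) or (iv). By (a) it does not contain $\mathbb{Z}^0$, so it is not of type (iii).

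The omission in \cite{QG} comes from the non-periodic case of Lemma 5.1 there. That lemma asserts that, when the proper connecting morphisms are surjective but not injective, the \emph{absolute image}
\[ \{x\in S_e:o(xf)=o(x)\text{ for all } f<e\} \]
is a subgroup. In our example $G\cong\mathbb{Q}\times T$, $J=G$ and $N=T$, so the hypothesis holds. But the absolute image consists of $e$ and the elements of infinite order, and these do not form a subgroup. This also answers \cite[Open Problem 2]{QG} in the negative.
\end{example}

\end{document}
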